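\documentclass[final,leqno]{siamltex}
\usepackage{amsmath,amssymb,stmaryrd,algorithm,algpseudocode}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DG}{\textnormal{DG}}
\newcommand{\tn}[1]{|\mkern-2mu|\mkern-2mu|#1|\mkern-2mu|\mkern-2mu|}

\title{A characterization of W-cycle convergence, with applications to $hp$-discontinuous Galerkin and aggregation multigrid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the convergence rate of the symmetric W-cycle with inherited (Galerkin) coarse problems, up to constants, for every symmetric positive definite system and every hierarchy of nested subspaces. The rate is governed by one stable decomposition, in which the $j$-th coarse level is discounted by $2^{-j}$. Neither elliptic regularity nor a bound on the two-level convergence factors is involved. As a first consequence, the inherited W-cycle for $hp$-discontinuous Galerkin methods converges uniformly in the mesh size and the number of levels with a single smoothing step, contrary to a conclusion of Antonietti, Sarti and Verani. This holds on agglomerated meshes and for coefficient jumps of any size. The dependence on $p$ is explicit, and it is sharp for Richardson smoothing. The same criterion gives the exact threshold for uniform convergence of unsmoothed aggregation multigrid on unstructured quasi-uniform meshes, and a level-independent bound for smoothed aggregation. Its sufficient part extends to Krylov-accelerated cycles.
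\end{abstract}

\section{Introduction}
A multigrid method for a discontinuous Galerkin (DG) discretization can obtain its coarse problems in two ways. One may discretize the equation again on each level, as in \cite{GopKan,BrenZhao}. One may also \emph{inherit} the fine bilinear form, that is, restrict it to the coarse spaces. The second choice needs only the fine matrix and the prolongations, and it never produces a divergent cycle. Its drawback is that the fine penalty is too strong on coarse meshes, by a factor which doubles with each level.

Antonietti, Sarti and Verani \cite{ASV} studied both choices for the $hp$-version. For rediscretized forms they proved level-independent convergence of the W-cycle, assuming full elliptic regularity and sufficiently many smoothing steps. For inherited forms their estimate deteriorates exponentially in the number of levels, and they concluded that uniform convergence is impossible. Later work has avoided inherited forms. The analyses on polytopic meshes in \cite{AHHSV,AntPen} rediscretize, the stabilization is rescaled in \cite{BCB}, and the flux formulation is coarsened in \cite{FRS}. Other solvers pass to a conforming or auxiliary space \cite{DLVZ,ASVZ,LiZheng}, or use two levels only \cite{AHPS}.

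The same difficulty is familiar in algebraic multigrid. Unsmoothed aggregation produces coarse problems that are too stiff, and it is used with overcorrection \cite{Bla,Bra}, polynomial acceleration \cite{AxeVas}, or Krylov acceleration \cite{NotVas,Not10}. To our knowledge, the uniform estimates available for these cycles all come from a scalar recursion. It requires the two-level condition number on every level, or that of a V-cycle of fixed depth, to stay below a threshold; for the W-cycle the threshold is $2$. See \cite{Hack,Not07,Vas,HVX}. Such a bound can be enforced for M-matrices, but then the cost is not controlled in general \cite{NapNot}; cf.\ also \cite{BCKZ}. For aggregates carrying polynomials, the recent bounds of \cite{PFH} require a fixed ratio of mesh sizes. For smoothed aggregation, the standard multilevel bound \cite{VBM} grows polynomially in the number of levels.

In this paper the scalar recursion is replaced by a two-sided operator inequality. Let $V_1\subseteq\dots\subseteq V_K$ be any nested spaces, let $\|\cdot\|_\A$ be the energy norm, and let $\tn{\cdot}_k$ be the norm induced by the smoother on level $k$. Set
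\[
\C=\max_{\|v\|_\A=1}\ \min\Big\{\sum_{k=2}^K2^{k-K}\tn{z_k}_k^2:\ z_k\in V_k,\ v-\sum_{k=2}^Kz_k\in V_1\Big\}.
\]
Our main result, Theorem~\ref{thm:main}, states that the contraction number $\rho$ of the W-cycle with Richardson smoothing satisfies
\begin{equation}\label{eq:intro}
\max\{1,\C/8\}\le\frac1{1-\rho}\le14+84\,\C .
\end{equation}
Analogous bounds hold for Gauss--Seidel smoothing, for more recursive calls, and with overcorrection. Without the weights $2^{k-K}$, the constant $\C$ is the familiar one of V-cycle theory \cite{BPWX,XZ}. Thus the W-cycle tolerates a loss of stability by a factor two per level, whatever the constant in front. We draw four consequences.
\begin{enumerate}
\item The inherited W-cycle of \cite{ASV}, with equal numbers of pre- and post-smoothing steps, \emph{does} converge uniformly in the number of levels. One smoothing step suffices and no regularity is needed (Theorem~\ref{thm:dg}). The exponential deterioration is real for the V-cycle (Proposition~\ref{prop:V}).
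\item Unsmoothed aggregation with coarsening factor $s$ per direction, $\gamma$ recursive calls and overcorrection $\omega$ converges uniformly if and only if $\gamma\omega>s$. This gives solvers of linear cost on every quasi-uniform mesh (Theorem~\ref{thm:agg}).
\item Smoothed aggregation with the W-cycle converges uniformly under the weak approximation property of \cite{VBM} (Theorem~\ref{thm:sa}).
\item The geometric W-cycle in two dimensions, and its overcorrected version in three, is robust for every pattern of coefficient jumps on the coarsest mesh (Theorem~\ref{thm:jumps}).
\end{enumerate}
The two-level identity that we start from is classical \cite{Vas,XZ}. The new step is to keep the coarse solve as an operator, by means of Lemma~\ref{lem:poly}.

Section~\ref{sec:model} describes the DG discretization and its coarse spaces, and Section~\ref{sec:cycles} the cycles. The characterization is proved in Section~\ref{sec:conv}. It is applied to DG methods in Section~\ref{sec:dg}, and lower bounds follow in Section~\ref{sec:lower}. Section~\ref{sec:ext} treats aggregation and conforming methods, and Section~\ref{sec:concl} lists what remains open. An approximation result is proved in Appendix~\ref{app}.

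\section{Model problem and DG discretization}\label{sec:model}
Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded Lipschitz polytope, partitioned into finitely many connected Lipschitz polytopes $\Omega_j$. We consider
\[
-\nabla\cdot(\nu\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
where $\nu$ takes an arbitrary positive value $\nu_j$ on $\Omega_j$. The norm of $L^2(D)$ is written $\|\cdot\|_D$, and $D=\Omega$ is omitted. Constants hidden in $\lesssim$ and $\eqsim$ may depend on the subdomains, on the constants in our assumptions, and on the type of cycle. They do not depend on the mesh size, the degrees, the number of levels, the number of Richardson steps, or the values $\nu_j$.

Let $\T_K$ be a matching, shape-regular, quasi-uniform mesh of size $h=h_K$ that resolves the subdomains. It consists either of simplices or of parallelepipeds. The space $V_K$ contains the discontinuous piecewise polynomials of degree $p=p_K\ge1$, with total or tensor-product degree. We equip it with the norm
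\[
\|v\|_\DG^2=\sum_{T\in\T_K}\nu_T\|\nabla v\|_T^2+\sum_F\nu_F\frac{p^2}{h}\|\llbracket v\rrbracket\|_F^2 .
\]
The second sum runs over all faces. On an interior face, $\llbracket v\rrbracket$ is the jump and $\nu_F$ is the harmonic mean of the two values of $\nu$. On a boundary face they are the traces of $v$ and $\nu$.

The DG method is given by a symmetric bilinear form $\A$ on $V_K$ such that
\begin{equation}\label{eq:equiv}
\|v\|_\A^2:=\A(v,v)\eqsim\|v\|_\DG^2 .
\end{equation}
We also assume that $\A(v,w)=0$ when the supports of $v$ and $w$ are more than a fixed multiple of $h$ apart. For $\nu=1$ this covers the SIPG, SIPG($\delta$) and LDG methods with a fixed admissible penalty parameter \cite[Section 2]{ASV}. For general $\nu$ it covers the weighted interior penalty method \cite{ESZ}.

For $k<K$, each element of $\T_k$ is a union of elements of $\T_{k+1}$. The space $V_k$ consists of the piecewise polynomials of degree $p_k$ on $\T_k$, and $V_1\subseteq\dots\subseteq V_K$. Tensor-product polynomials are allowed as long as the spaces stay nested. We assume that there are numbers $h_k$ with the following properties.
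\begin{itemize}
\item[(M1)] Each $T\in\T_k$ lies in one subdomain and has diameter $\lesssim h_k$. A ball of radius $h_k$ meets a bounded number of elements of $\T_k$.
\item[(M2)] For $T\in\T_k$ and every ball $B$ of radius $r$, the surface measure of $\partial T\cap B$ is $\lesssim r^{d-1}$.
\item[(M3)] $h_k\le h_{k-1}\le2h_k$ and $1\le p_{k-1}\le p_k\lesssim p_{k-1}$.
\end{itemize}
The uniformly refined meshes of \cite{ASV} satisfy (M1) and (M2). On an arbitrary fine mesh, they are obtained by grouping the elements of each subdomain according to the dyadic cube of side $2^{K-k}h$ that contains their centroid. Coarse elements may be disconnected or very small, and $V_k$ need not have a useful conforming subspace.

The only approximation result we need is the following one. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:dec}
Let $\delta_k=h_k/p_k$. For every $v\in V_K$ there are $z_k\in V_k$ and $\epsilon_k\ge0$, $k=2,\dots,K$, such that $v-\sum_{k=2}^Kz_k\in V_1$ and
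\begin{gather}
\sum_{T\in\T_k}\nu_T\big(\delta_k^{-2}\|z_k\|_T^2+\|\nabla z_k\|_T^2+\delta_k^{-1}\|z_k\|_{\partial T}^2\big)\le\epsilon_k^2,\label{eq:dec1}\\
\sum_{k=2}^K2^{k-K}\frac{h_k}{h}\,\epsilon_k^2\lesssim\|v\|_\DG^2 .\label{eq:dec2}
\end{gather}
\end{lemma}

\section{Multigrid cycles with inherited sublevel solvers}\label{sec:cycles}
In this section and the next, $V_1\subseteq\dots\subseteq V_K$, $K\ge2$, are \emph{arbitrary} finite-dimensional real spaces, and $\A$ is an arbitrary inner product on $V_K$. Given an inner product $(\cdot,\cdot)_k$ on $V_k$, the inherited operator is defined by $(A_kv,w)_k=\A(v,w)$ for $v,w\in V_k$. Prolongation is the natural injection, and restriction is its adjoint. The smoother on level $k$ is a linear operator $R_k$, and $R_k^t$ is its adjoint in $(\cdot,\cdot)_k$.

\begin{algorithm}[H]
\caption{The cycle $\mathsf{MG}(k,g,z)$ for the system $A_ku=g$, with initial guess $z$}\label{alg}
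\begin{algorithmic}
\State If $k=1$, return $A_1^{-1}g$.
\State \emph{Pre-smoothing:} $z\gets z+R_k(g-A_kz)$.
\State \emph{Coarse correction:} let $r$ be the restriction of $g-A_kz$, and let $y^0=0$;
\State \qquad for $i=1,\dots,\gamma$, let $y^i=\mathsf{MG}(k-1,r,y^{i-1})$;
\State \qquad $z\gets z+\omega y^\gamma$.
\State \emph{Post-smoothing:} return $z+R_k^t(g-A_kz)$.
\end{algorithmic}
\end{algorithm}

The V-cycle is the case $\gamma=\omega=1$. We call a cycle \emph{admissible} if
\begin{equation}\label{eq:adm}
\gamma\ge2,\ \omega=1,\qquad\text{or}\qquad\gamma=2,\ 1<\omega<2,
\end{equation}
and we write $\Gamma=\gamma\omega$. The W-cycle is the case $\gamma=2$, $\omega=1$.

Let $G_k=I-R_kA_k$, let $G_k^*$ be its $\A$-adjoint, and let $P_k$ be the $\A$-orthogonal projection onto $V_k$. The error propagation operators are $\E_1=0$ and
\begin{equation}\label{eq:E}
\E_k=G_k^*\big(I-\Phi(X_{k-1})P_{k-1}\big)G_k,
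\end{equation}
where $X_k=I-\E_k$ and $\Phi(x)=\omega(1-(1-x)^\gamma)$.

On the smoothers we make the usual assumption \cite{XZ}: $\|G_k\|_\A<1$, and there is $\eta$ such that
\begin{equation}\label{eq:S}
\|v-G_kv\|_\A^2\le\eta^2\big(\|v\|_\A^2-\|G_kv\|_\A^2\big)\qquad\forall v\in V_k,\ k\ge2 .
\end{equation}
The norm induced by the smoother is
\[
\tn z_k^2=\A(N_k^{-1}z,z),\qquad N_k=I-G_k^*G_k .
\]
It is dual to the norm $\A(N_kv,v)^{1/2}$. By \eqref{eq:S},
\[
\A(w-G_k^*w,v)=\A(w,v-G_kv)\le\eta\|w\|_\A\,\A(N_kv,v)^{1/2}.
\]
Together with $N_k\le I$, this gives
\begin{equation}\label{eq:S2}
\|z\|_\A\le\tn z_k,\qquad\tn{w-G_k^*w}_k\le\eta\|w\|_\A\qquad\forall z,w\in V_k .
\end{equation}
We recall two standard examples.

\begin{lemma}\label{lem:smooth}
{\rm(a)} Let $G_k=(I-A_k/\Lambda_k)^m$, with $m\ge1$ and $\Lambda_k\ge\lambda_{\max}(A_k)$ (Richardson smoothing). Then $\eta=1$ and
\[
\frac{\Lambda_k}{2m}(z,z)_k\le\tn z_k^2\le\Lambda_k(z,z)_k .
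\]
{\rm(b)} Let $G_k$ be one block Gauss--Seidel sweep, in any order, and let each block row of the matrix have at most $n_0$ nonzero blocks. Then $\eta^2=n_0$ and, for $z$ with block components $z^i$,
\[
\frac14\sum_i\|z^i\|_\A^2\le\tn z_k^2\le n_0^2\sum_i\|z^i\|_\A^2 .
\]
\end{lemma}
\begin{proof}
For (a), let $t\in(0,1]$ be an eigenvalue of $A_k/\Lambda_k$ and put $g=(1-t)^m$. Then $(1-g)^2\le1-g^2$ and $t\le1-g^2\le2mt$, which proves both claims.

For (b), write the matrix as $A=M+M^T-D$, where $D$ is its block diagonal and $M$ its lower block triangle. With $y=v-G_kv=M^{-1}Av$ we have $\|v\|_\A^2-\|G_kv\|_\A^2=y^TDy$. Hence $\tn z_k^2=z^TMD^{-1}M^Tz$. Every block of $D^{-1/2}AD^{-1/2}$ has norm at most one. Therefore $A\le n_0D$ and $\|D^{-1/2}M^TD^{-1/2}\|\le n_0$, which gives the value of $\eta$ and the upper bound. The lower bound follows from $\frac12z^TDz\le z^TM^Tz\le(z^TDz)^{1/2}\tn z_k$.
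\end{proof}

\section{Convergence analysis}\label{sec:conv}
For $\Gamma>1$ and $v\in V_K$ we define
\begin{gather*}
\N_\Gamma(v)=\min\Big\{\sum_{k=2}^K\Gamma^{k-K}\tn{z_k}_k^2:\ z_k\in V_k,\ v-\sum_{k=2}^Kz_k\in V_1\Big\},\\
\C_\Gamma=\max_{\|v\|_\A=1}\N_\Gamma(v).
\end{gather*}
The first lemma separates the coarse solve into two parts: the recursive cycle, divided by $\Gamma$, and a bounded multiple of the energy.

\begin{lemma}\label{lem:poly}
For an admissible cycle and $0<x\le\omega$, we have $0<\Phi(x)\le\omega$ and
\begin{equation}\label{eq:poly}
\frac1{\Gamma x}+c_1\le\frac1{\Phi(x)}\le\frac1{\Gamma x}+c_2 .
\end{equation}
Here $c_1=1/(4\omega)$, while $c_2=1-1/\gamma$ if $\omega=1$ and $c_2=1/(2\omega(2-\omega))$ otherwise.
\end{lemma}
\begin{proof}
The bounds on $\Phi$ are clear. If $\omega=1$, put $y=1-x\in[0,1)$. Then
\[
\frac1{\Phi(x)}-\frac1{\gamma x}=\frac1\gamma\sum_{j=1}^{\gamma-1}\frac{1-y^j}{1-y^\gamma},
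\]
and the $j$-th quotient lies between $j/\gamma$ and $1$. If $\gamma=2$, then
\[
\frac1{\Phi(x)}-\frac1{2\omega x}=\frac1{2\omega(2-x)} .
\]
Both cases give \eqref{eq:poly}.
\end{proof}

The next identity is known \cite{Vas,XZ}; we include its short proof.

\begin{lemma}\label{lem:id}
For an admissible cycle or the V-cycle, $X_k$ is $\A$-symmetric with spectrum in $(0,\omega]$. For $k\ge2$ and $v\in V_k$,
\begin{equation}\label{eq:id}
\A(X_k^{-1}v,v)=\min_{w\in V_{k-1}}\Big\{\tn{v-G_k^*w}_k^2+\A\big(\Phi(X_{k-1})^{-1}w,w\big)\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
We have $X_1=I$. Suppose that the first claim holds for $k-1$. Then $Y=\Phi(X_{k-1})$ has spectrum in $(0,\omega]$. By \eqref{eq:E}, $X_k=N_k+G_k^*YP_{k-1}G_k$, so that
\[
0<N_k\le X_k\le N_k+\omega G_k^*G_k\le\omega I .
\]
Define $J:V_k\times V_{k-1}\to V_k$ by $J(r,w)=r+G_k^*w$, and let $H=\operatorname{diag}(N_k,Y)$. Then $X_k=JHJ^*$. The pair $HJ^*X_k^{-1}v$ is mapped to $v$ by $J$, and it is orthogonal to $\ker J$ in the inner product defined by $H^{-1}$. It is therefore the preimage of $v$ of least norm, and its squared norm is $\A(X_k^{-1}v,v)$.
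\end{proof}

We measure convergence by $\kappa=1/\lambda_{\min}(X_K)$. By Lemma~\ref{lem:id},
\[
1-1/\kappa\le\|\E_K\|_\A\le\max\{1-1/\kappa,\ \omega-1\}.
\]
Thus a cycle converges uniformly if and only if $\kappa$ is bounded, and $\|\E_K\|_\A=1-1/\kappa$ when $\omega=1$. As a preconditioner, the cycle has condition number at most $\omega\kappa$.

\begin{lemma}\label{lem:sum}
Let $\Gamma>1$ and $c\ge0$. Let the functions $b_k:V_k\to[0,\infty)$ satisfy $b_1(v)=\|v\|_\A^2$ and
\begin{equation}\label{eq:rec}
b_k(v)\le\tn{v-G_k^*w}_k^2+\Gamma^{-1}b_{k-1}(w)+c\|w\|_\A^2\qquad\forall v\in V_k,\ w\in V_{k-1}.
\end{equation}
Then
\[
b_K(v)\le2\N_\Gamma(v)+2(1+c+2\eta^2)\left(\frac{\|v\|_\A^2}{1-\Gamma^{-1}}+\frac{\N_\Gamma(v)}{(1-\Gamma^{-1/2})^2}\right).
\]
\end{lemma}
\begin{proof}
Let $z_2,\dots,z_K$ attain the minimum in $\N_\Gamma(v)$. Put $v_k=v-\sum_{j>k}z_j$, which belongs to $V_k$. By \eqref{eq:S2},
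\[
\tn{v_k-G_k^*v_{k-1}}_k^2\le2\tn{z_k}_k^2+2\eta^2\|v_{k-1}\|_\A^2 .
\]
Applying \eqref{eq:rec} along the chain $v_K,\dots,v_1$, we obtain
\[
b_K(v)\le2\N_\Gamma(v)+(1+c+2\eta^2)S,\qquad S=\sum_{k=2}^K\Gamma^{k-K}\|v_{k-1}\|_\A^2 .
\]
The triangle inequality and \eqref{eq:S2} give
\[
\Gamma^{(k-K)/2}\|v_{k-1}\|_\A\le\Gamma^{(k-K)/2}\|v\|_\A+\sum_{j\ge k}\Gamma^{(k-j)/2}\,\Gamma^{(j-K)/2}\tn{z_j}_j .
\]
By Young's inequality for discrete convolutions,
\[
S^{1/2}\le(1-\Gamma^{-1})^{-1/2}\|v\|_\A+(1-\Gamma^{-1/2})^{-1}\N_\Gamma(v)^{1/2},
\]
and the claim follows.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For every admissible cycle, with $\Gamma=\gamma\omega$,
\begin{equation}\label{eq:main}
\A(X_K^{-1}v,v)\eqsim\|v\|_\A^2+\N_\Gamma(v)\qquad\forall v\in V_K .
\end{equation}
Hence $\kappa\eqsim1+\C_\Gamma$. The constants depend only on $\gamma$, $\omega$ and $\eta$. For the W-cycle with $\eta=1$,
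\[
\max\{1,\C_2/8\}\le\kappa\le14+84\,\C_2 .
\]
\end{theorem}
\begin{proof}
Let $b_k(v)=\A(X_k^{-1}v,v)$. The spectrum of $X_{k-1}$ lies in $(0,\omega]$. By \eqref{eq:poly} and the spectral theorem, every $w\in V_{k-1}$ satisfies
\begin{equation}\label{eq:op}
\Gamma^{-1}b_{k-1}(w)+c_1\|w\|_\A^2\le\A\big(\Phi(X_{k-1})^{-1}w,w\big)\le\Gamma^{-1}b_{k-1}(w)+c_2\|w\|_\A^2 .
\end{equation}
The right inequality and \eqref{eq:id} give \eqref{eq:rec} with $c=c_2$. The upper bound in \eqref{eq:main} follows from Lemma~\ref{lem:sum}.

For the lower bound, put $c_3=\frac12\min\{1,c_1/\eta^2\}$. By \eqref{eq:S2},
\[
c_3\tn{v-w}_k^2\le\tn{v-G_k^*w}_k^2+c_1\|w\|_\A^2 .
\]
Together with \eqref{eq:id} and the left inequality in \eqref{eq:op}, this yields
\[
b_k(v)\ge\min_{w\in V_{k-1}}\big\{c_3\tn{v-w}_k^2+\Gamma^{-1}b_{k-1}(w)\big\}.
\]
Since $b_1\ge0$, induction gives $b_K(v)\ge c_3\N_\Gamma(v)$. Moreover $b_K(v)\ge\omega^{-1}\|v\|_\A^2$ by Lemma~\ref{lem:id}. This proves \eqref{eq:main}.

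For the W-cycle with $\eta=1$ we have $c_1=1/4$, $c_2=1/2$ and $c_3=1/8$. The stated constants follow, because $2+7(1-2^{-1/2})^{-2}<84$.
\end{proof}

\begin{remark}\label{rem:growth}\rm
Suppose that every $v$ has a decomposition with $\tn{z_k}_k^2\le C\sigma^{K-k}\|v\|_\A^2$, where $\sigma<\Gamma$. Then $\C_\Gamma\le C/(1-\sigma/\Gamma)$ and the cycle converges uniformly, however large $C$ is. The proof of Theorem~\ref{thm:main} uses the polynomial $\Phi$ only through Lemma~\ref{lem:poly}. It thus applies to any polynomial acceleration with the properties stated there, and then $\Gamma=\Phi'(0)$.
\end{remark}

We next consider the nonlinear \emph{K-cycle} \cite{NotVas}. Take $\omega=1$ in Algorithm~\ref{alg}, and change the inner loop as follows. Step $i$ computes
\[
d^i=\mathsf{MG}(k-1,r-A_{k-1}y^{i-1},0).
\]
It then chooses $y^i$ to minimize the energy error of the coarse problem over $y^{i-1}+Y_i$, where $Y_i$ is any subspace of $V_{k-1}$ containing $d^i$. Steepest descent and flexible conjugate gradients are of this form. The following argument estimates the decrease of the energy, in the spirit of \cite{TaiXu}.

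\begin{theorem}\label{thm:K}
Let $1<\Gamma<\gamma$. One K-cycle on level $K$ maps an error $e$ to an error $e^+$ with
\[
\|e^+\|_\A^2\le\Big(1-\frac1{C(1+\C_\Gamma)}\Big)\|e\|_\A^2 ,
\]
where $C$ depends only on $\gamma$, $\Gamma$ and $\eta$.
\end{theorem}
\begin{proof}
Put $c=\gamma^2/(\gamma-\Gamma)$ and $b_1(v)=\|v\|_\A^2$. For $k\ge2$, let $b_k(v)$ be the minimum over $w$ of the right-hand side of \eqref{eq:rec}. Each $b_k$ is homogeneous of degree two. We show by induction that every call on level $k$ satisfies
\begin{equation}\label{eq:decr}
\|e\|_\A^2-\|e^+\|_\A^2\ge2\A(e,v)-b_k(v)\qquad\forall v\in V_k .
\end{equation}
For $k=1$ this holds because $e^+=0$.

Let $k\ge2$, and let $e_0=P_{k-1}G_ke$ and $e_1,\dots,e_\gamma$ be the errors of the inner iterates. The coarse correction decreases the squared error by
\[
\Delta=\|e_0\|_\A^2-\|e_\gamma\|_\A^2 .
\]
Each inner step is an orthogonal projection. Hence $\Delta=\sum_i\|e_{i-1}-e_i\|_\A^2$, and $\|e_0-e_i\|_\A\le(\gamma\Delta)^{1/2}$. Each step is also at least as good as adding $d^i$. We apply the induction hypothesis to the $\gamma$ steps with the same $v\in V_{k-1}$, and put $t=\gamma/\Gamma-1$:
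\begin{align*}
\Delta&\ge2\gamma\A(e_0,v)-\gamma b_{k-1}(v)-2\gamma^{3/2}\Delta^{1/2}\|v\|_\A\\
&\ge2\gamma\A(e_0,v)-\gamma b_{k-1}(v)-t\Delta-\gamma^3t^{-1}\|v\|_\A^2 .
\end{align*}
Solving for $\Delta$ and taking $v=w/\Gamma$, we find
\[
\Delta\ge2\A(e,G_k^*w)-\Gamma^{-1}b_{k-1}(w)-c\|w\|_\A^2\qquad\forall w\in V_{k-1}.
\]
Pre-smoothing decreases the squared error by $\A(N_ke,e)$, which is at least $2\A(e,r)-\tn r_k^2$ for every $r\in V_k$. Post-smoothing does not increase the error. Adding the two estimates with $r=v-G_k^*w$, where now $v\in V_k$, and optimizing over $w$ gives \eqref{eq:decr}.

By Lemma~\ref{lem:sum}, $b_K(v)\le M\|v\|_\A^2$ with $M=C(1+\C_\Gamma)$. The choice $v=e/M$ in \eqref{eq:decr} completes the proof.
\end{proof}

\section{Uniform convergence for $hp$-DG methods}\label{sec:dg}
We return to the setting of Section~\ref{sec:model}. For Richardson smoothing we assume, as in \cite[Section 6]{ASV},
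\begin{equation}\label{eq:Lambda}
(z,z)_k\eqsim\|\nu^{1/2}z\|^2,\qquad\lambda_{\max}(A_k)\le\Lambda_k\lesssim\frac{p^2p_k^2}{h\,h_k}.
\end{equation}
Such a $\Lambda_k$ exists whenever the elements of $\T_k$ satisfy the usual inverse and trace inequalities for polynomials. This is the case for uniformly refined meshes. For Gauss--Seidel smoothing, the blocks are the elements of $\T_k$, and nothing beyond (M1)--(M3) is required.

\begin{theorem}\label{thm:dg}
Assume {\rm(M1)--(M3)}, and consider the W-cycle or any other admissible cycle with inherited forms.
\begin{itemize}
\item[(a)] With any number $m\ge1$ of Richardson steps satisfying \eqref{eq:Lambda}, we have $\kappa\lesssim p^2$.
\item[(b)] With one block Gauss--Seidel sweep, we have $\kappa\lesssim p^2/p_1$.
\end{itemize}
In particular, the W-cycle satisfies $\|\E_K\|_\A\le1-1/(Cp^2)$, with $C$ independent of $h$, the degrees, $K$, $m$ and the values $\nu_j$.
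\end{theorem}
\begin{proof}
Let $z_k$ and $\epsilon_k$ be given by Lemma~\ref{lem:dec}. In case (a), Lemma~\ref{lem:smooth}, \eqref{eq:Lambda} and \eqref{eq:dec1} give
\[
\tn{z_k}_k^2\lesssim\frac{p^2p_k^2}{h\,h_k}\,\delta_k^2\,\epsilon_k^2=p^2\,\frac{h_k}h\,\epsilon_k^2 .
\]
In case (b), the number $n_0$ is bounded by (M1) and the locality of $\A$. The restriction of $z_k$ to $T\in\T_k$, extended by zero, jumps only on $\partial T$, where $\nu_F\le2\nu_T$. Hence
\[
\tn{z_k}_k^2\lesssim\sum_{T\in\T_k}\nu_T\Big(\|\nabla z_k\|_T^2+\frac{p^2}h\|z_k\|_{\partial T}^2\Big)\le\Big(1+\frac{p^2\delta_k}h\Big)\epsilon_k^2\lesssim\frac{p^2}{p_1}\,\frac{h_k}h\,\epsilon_k^2 .
\]
We multiply by $2^{k-K}$, sum over $k$, and use \eqref{eq:dec2} and \eqref{eq:equiv}. This gives $\C_2\lesssim p^2$ in case (a) and $\C_2\lesssim p^2/p_1$ in case (b). Every admissible cycle has $\Gamma\ge2$, so $\C_\Gamma\le\C_2$, and Theorem~\ref{thm:main} applies.
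\end{proof}

\begin{remark}\rm
Let $h_{k-1}=2h_k$ and $h_1\eqsim\operatorname{diam}\Omega$. Level $k$ has $O(h_k^{-d})$ elements and is visited $2^{K-k}$ times. One W-cycle therefore needs $O(h^{-d})$ operations on element blocks. If the degree is the same on all levels, part (b) gives $\kappa\lesssim p$. This is the dependence on $p$ known for the two-level Schwarz method of \cite{AHPS} with comparable mesh sizes, but here the coarsest problem has a bounded number of elements.
\end{remark}

\begin{remark}\rm
For $m=1$ and two to seven levels, the convergence factors of the inherited W-cycle reported in \cite[Section 7]{ASV} are
\[
0.8766,\quad0.8978,\quad0.9190,\quad0.9299,\quad0.9352,\quad0.9387 .
\]
They were read there as evidence of deterioration. Their increments shrink, which is consistent with the level-independent bound of Theorem~\ref{thm:dg}.
\end{remark}

\section{Lower bounds}\label{sec:lower}
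In this section $\nu=1$, the meshes are uniform refinements of a fixed mesh $\T_1$, and the smoother consists of $m$ Richardson steps satisfying \eqref{eq:Lambda}. Testing with the characteristic function of an element shows that $\Lambda_k\gtrsim1/(hh_k)$. By Lemma~\ref{lem:smooth},
\begin{equation}\label{eq:low}
\tn z_k^2\gtrsim\frac{\|z\|^2}{m\,h\,h_k}\qquad\forall z\in V_k .
\end{equation}
We first show that Theorem~\ref{thm:dg} fails for the V-cycle.

\begin{proposition}\label{prop:V}
Let $p_k=p$ for all $k$. The inherited V-cycle has $\kappa\ge c\,2^K/m$, where $c>0$ may depend on $p$ and $\T_1$.
\end{proposition}
\begin{proof}
Fix a level $k_0$ and a continuous function $v\in V_{k_0}\setminus V_1$ that vanishes on $\partial\Omega$. We may assume $K\ge k_0$. Then $\|v\|_\A$ is bounded independently of $K$.

Put $b=\A(X_K^{-1}v,v)$. Starting from $v_K=v$, let $v_{k-1}$ be the minimizer in \eqref{eq:id} for $v_k$. Since $\Phi(x)=x$ and $X_k\le I$, we have
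\[
\tn{v_k-G_k^*v_{k-1}}_k^2\le b,\qquad\|v_{k-1}\|_\A^2\le\A(X_{k-1}^{-1}v_{k-1},v_{k-1})\le b .
\]
Thus $\tn{v_k-v_{k-1}}_k\le2b^{1/2}$ by \eqref{eq:S2}. Using \eqref{eq:low},
\[
\|v-v_1\|\lesssim\sum_{k=2}^K(m\,h\,h_k\,b)^{1/2}\lesssim(m\,h\,h_1\,b)^{1/2}.
\]
The left-hand side is at least the distance from $v$ to $V_1$, which is a fixed positive number.
\end{proof}

\begin{remark}\rm
The two-level factors on coarse levels do deteriorate, as the estimates of \cite{ASV} suggest. Fix $p_k=p$, and let $v$ be the continuous piecewise (multi)linear nodal function of an interior vertex of $\T_k$ that is not a vertex of $\T_{k-1}$. Then $\|v\|_\A\lesssim h_k^{-1}\|v\|$, and the distance from $v$ to $V_{k-1}$ is at least $c\|v\|$. By \eqref{eq:id}, \eqref{eq:S2} and \eqref{eq:low}, the exact two-level method on level $k$ has $\kappa\ge c\,2^{K-k}/m$. So the usual recursion on two-level factors cannot prove Theorem~\ref{thm:dg}. The cycle is poor on the coarse levels and uniformly good on the finest one.
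\end{remark}

The exponent of $p$ in Theorem~\ref{thm:dg}(a) cannot be lowered.

\begin{proposition}\label{prop:p}
On parallelepipeds with tensor-product polynomials, every admissible cycle has $\kappa\gtrsim p^2/m$.
\end{proposition}
\begin{proof}
Since $\kappa\ge1/\omega$, we may assume $p\ge11$. On $(-1,1)$, let $U$ be the space of functions $u=(1-x^2)w$, where $w$ has degree at most $p-2$ and vanishes at the nodes of the $p$-point Gauss rule with $|x|>\cos(\pi/8)$. The $j$-th node is $\cos\theta_j$ with $\theta_j>(j-\frac12)\pi/(p+\frac12)$ \cite[Section 6.21]{Sze}. There are thus fewer than $p/4+9/8$ constraints, and $\dim U>(p+1)/2$.

The Gauss rule is exact for $uw$ and $w^2$. Therefore $\int uw\ge\sin^2(\pi/8)\int w^2$, which implies $\|w\|\lesssim\|u\|$. Expansion in Legendre polynomials gives $\|(1-x^2)^{1/2}w'\|\le p\|w\|$. Hence $\|u'\|\lesssim p\|u\|$ on $U$.

Taking tensor products of $U$ on each fine element, we obtain a subspace of $V_K$ of dimension greater than $2^{-d}\dim V_K\ge\dim V_{K-1}$. Its functions have no jumps and satisfy $\|v\|_\A\lesssim(p/h)\|v\|$. It contains some $v\ne0$ that is $L^2$-orthogonal to $V_{K-1}$. The trace inequality for polynomials is sharp in $p$, so $\Lambda_K\gtrsim p^4/h^2$. By Lemma~\ref{lem:smooth},
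\[
\N_\Gamma(v)\ge\min_{w\in V_{K-1}}\tn{v-w}_K^2\gtrsim\frac{p^4}{mh^2}\|v\|^2\gtrsim\frac{p^2}m\|v\|_\A^2 ,
\]
and Theorem~\ref{thm:main} gives the result.
\end{proof}

\section{Extension to aggregation and conforming methods}\label{sec:ext}

\subsection{Unsmoothed aggregation}
Let $V_K\subset H_0^1(\Omega)$ now be the space of continuous piecewise linear functions on a shape-regular, quasi-uniform simplicial mesh of size $h$. Let $\A(v,v)\eqsim\|\nabla v\|^2$ come from a symmetric, bounded, uniformly elliptic coefficient. The stiffness matrix need not be an M-matrix.

Fix $s>1$ and put $h_k=s^{K-k}h$, with $h_1\eqsim\operatorname{diam}\Omega$. For $k<K$, the interior nodes are partitioned into nested aggregates with three properties.
\begin{itemize}
\item[(i)] An aggregate of level $k$ has diameter $\lesssim h_k$.
\item[(ii)] A ball of radius $h_k$ meets a bounded number of aggregates of level $k$.
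\item[(iii)] An aggregate of level $k$ is joined to other nodes, including boundary nodes, by $\lesssim(h_k/h)^{d-1}$ mesh edges.
\end{itemize}
Such aggregates exist on every mesh of this kind. For $s=2$, group the nodes by dyadic cubes. For $s=2^{j/d}$, use boxes obtained by $j$ cyclic bisections per level.

For $\ell\in\{0,1\}$, let $V_k$ consist of the functions whose nodal values on each aggregate are those of a polynomial of degree $\ell$. Plain aggregation is the case $\ell=0$. The smoother is one Gauss--Seidel sweep. Its blocks are the nodes on level $K$ and the aggregates on the other levels. Level $k$ has $O(h_k^{-d})$ unknowns, so a cycle has linear cost if $\gamma<s^d$.

\begin{theorem}\label{thm:agg}
For plain aggregation, every admissible cycle satisfies
\[
\kappa\eqsim\sum_{j=0}^{K-1}\Big(\frac s\Gamma\Big)^j .
\]
It thus converges uniformly if and only if $\Gamma>s$. The K-cycle converges uniformly if $\gamma>s$. For $\ell=1$, admissible cycles converge uniformly also when $\Gamma=s$.
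\end{theorem}
\begin{proof}
\emph{Upper bound.} Extend $v\in V_K$ by zero. For an aggregate $Q$ of level $k<K$, choose an axis-parallel cube $B_Q$ of side $C_0h_k$ that contains all elements touching $Q$. Let $B_Q^+$ be the concentric cube of three times that side. Let $q_Q$ be the best approximation of $v$ in $L^2(B_Q^+)$ by polynomials of degree $\ell$, and put
\[
o_k^2=\sum_Q\|v-q_Q\|_{B_Q^+}^2,\qquad o_K=0 .
\]
Let $v_k\in V_k$ have the nodal values of $q_Q$ on each $Q$. Put $v_K=v$ and $z_k=v_k-v_{k-1}$.

For $k<K$, the block of $z_k$ on $Q$ has the nodal values of $q=q_Q-q_{Q'}$, where $Q'$ is the parent of $Q$. We split its energy between the elements with all vertices in $Q$ and the remaining ones. By (iii), the energy is at most a constant times
\[
h_k^d|\nabla q|^2+(h_k/h)^{d-1}h^{d-2}\|q\|_{L^\infty(B_Q)}^2\lesssim(hh_k)^{-1}\|q\|_{B_Q}^2 .
\]
Since $B_Q\subset B_{Q'}^+$, Lemma~\ref{lem:smooth} and (ii) give
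\[
\tn{z_k}_k^2\lesssim(hh_k)^{-1}(o_k^2+o_{k-1}^2).
\]
This also holds for $k=K$. Indeed, $v-q_Q$ is linear on each element, so its nodal values are controlled by its $L^2$ norm. Consequently, for every $\Gamma>1$,
\[
\N_\Gamma(v)\lesssim\sum_{k=1}^{K-1}(s/\Gamma)^{K-k}\,h_k^{-2}o_k^2 .
\]
The Poincar\'e inequality gives $o_k\lesssim h_k\|\nabla v\|$. For $\ell=1$, estimates \eqref{eq:A2} and \eqref{eq:A4} below, with $u=v$ and $p_k=1$, give $\sum_kh_k^{-2}o_k^2\lesssim\|\nabla v\|^2$. All upper bounds now follow from Theorems~\ref{thm:main} and~\ref{thm:K}.

\emph{Lower bound.} Let $\ell=0$, and let $\varphi$ be the sum of the nodal basis functions of one block of level $k$. On each element, $|\nabla\varphi|$ is either zero or at least $1/h$. Also $0\le\varphi\le1$, and the support of $\varphi$ has diameter $\lesssim h_k$. Hence
\[
\|\nabla\varphi\|^2\ge h^{-1}\|\nabla\varphi\|_{L^1}\gtrsim(hh_k)^{-1}\|\varphi\|_{L^1}\ge(hh_k)^{-1}\|\varphi\|^2 .
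\]
By Lemma~\ref{lem:smooth}, $\tn z_k^2\gtrsim(hh_k)^{-1}\|z\|^2$ on $V_k$.

Let $v$ be the nodal interpolant of a fixed function in $C_0^\infty(\Omega)$ that equals the coordinate $x_1$ on a ball $B$. Then $\|v\|_\A\lesssim1$. Consider a ball of radius $h_k$ inside $B$. By (ii), a function $w\in V_k$ takes a bounded number of nodal values there. If $h_k/h$ is large enough, at least half of the nodes in this ball therefore satisfy $|x_1-w|\gtrsim h_k$. Summing over disjoint balls, we obtain
\[
\min_{w\in V_k}\|v-w\|\gtrsim h_k
\]
for all $k$, except for a bounded number of the finest and the coarsest levels.

Any decomposition of $v$ satisfies $\min_{w\in V_{k-1}}\|v-w\|\le\sum_{j\ge k}\|z_j\|$. The weights $\Gamma^{k-K}/(hh_k)$ increase geometrically with $k$. Young's inequality, used as in Lemma~\ref{lem:sum}, gives
\[
\N_\Gamma(v)\gtrsim\sum_{k=2}^K\frac{\Gamma^{k-K}}{h\,h_k}\min_{w\in V_{k-1}}\|v-w\|^2 .
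\]
Apart from the excluded levels, the $k$-th term is $\gtrsim(s/\Gamma)^{K-k}$. Theorem~\ref{thm:main} concludes the proof.
\end{proof}

\begin{remark}\rm
For $s=2$, the W-cycle with plain aggregation has $\kappa\eqsim K$. Any fixed overcorrection $1<\omega<2$, the device of \cite{Bla,Bra}, makes it uniform. So does a third recursive call, and the cost remains linear. In three dimensions, reducing the number of unknowns by four per level, as in \cite{Not10}, corresponds to $s=4^{1/3}$. The W-cycle and the two-step K-cycle are then uniform and of linear cost, provided that the aggregates satisfy (i)--(iii).
\end{remark}

\subsection{Smoothed aggregation}
We recall the construction of \cite{VBM}. Here $|\cdot|$ is the Euclidean norm. Let $A_K$ be any symmetric positive definite matrix, and let $\Lambda_K\ge\lambda_{\max}(A_K)$. Given tentative prolongators $\widehat P_k$ with orthonormal columns, set
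\[
\Lambda_k=9^{k-K}\Lambda_K,\qquad S_k=I-\frac4{3\Lambda_k}A_k,\qquad A_{k-1}=(S_k\widehat P_k)^TA_kS_k\widehat P_k .
\]
The prolongators $S_k\widehat P_k$ are assumed to be injective. Since $t(1-4t/3)^2\le1/9$ on $[0,1]$, induction gives $\lambda_{\max}(A_k)\le\Lambda_k$. We use Richardson smoothing with these values.

Let $Q_k$ be the orthogonal projection onto the range of $\widehat P_K\cdots\widehat P_{k+1}$, with $Q_K=I$. The weak approximation property reads
\begin{equation}\label{eq:wap}
\Lambda_k|v-Q_{k-1}v|^2\le C_A\,v^TA_Kv\qquad\forall v,\ k=2,\dots,K .
\end{equation}

\begin{theorem}\label{thm:sa}
Under \eqref{eq:wap}, every admissible cycle has $\kappa\lesssim1+C_A$. The K-cycle with $\gamma\ge2$ also converges uniformly.
\end{theorem}
\begin{proof}
The ranges of the composite smoothed prolongators are nested spaces with inherited forms, and we work with coordinates in these spaces. Let $v^TA_Kv=1$. Put $x_K=v$, $x_{k-1}=\widehat P_k^Tx_k$ and $d_k=x_k-\widehat P_kx_{k-1}$. Then $|d_k|=|(Q_k-Q_{k-1})v|$, so $\Lambda_k|d_k|^2\le C_A$.

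The matrix $S_k$ is nonexpansive in both the Euclidean and the energy norm. As in \cite{VBM},
\[
\|x_{k-1}\|_{A_{k-1}}=\|S_k(x_k-d_k)\|_{A_k}\le\|x_k\|_{A_k}+C_A^{1/2},
\]
and hence $\|x_k\|_{A_k}\le1+(K-k)C_A^{1/2}$. The differences are
\[
z_k=x_k-S_k\widehat P_kx_{k-1}=S_kd_k+\frac4{3\Lambda_k}A_kx_k .
\]
By Lemma~\ref{lem:smooth},
\[
\tn{z_k}_k\le\Lambda_k^{1/2}|z_k|\le C_A^{1/2}+\tfrac43\|x_k\|_{A_k}.
\]
Therefore $\C_\Gamma\lesssim(1+C_A)\sum_{j\ge0}(1+j)^2\Gamma^{-j}$, which is finite for every $\Gamma>1$. Theorems~\ref{thm:main} and~\ref{thm:K} apply.
\end{proof}

\subsection{Conforming methods with arbitrary jumps}
Finally, let $V_k\subset H^1_0(\Omega)$ be the continuous piecewise linear spaces on uniform refinements of a simplicial mesh $\T_1$. Let $\A(v,w)=\int_\Omega\nu\nabla v\cdot\nabla w$, where $\nu>0$ is constant on each element of $\T_1$, and use one point Gauss--Seidel sweep. No quasi-monotonicity of $\nu$ is assumed. In this generality the standard multilevel preconditioners are known to lose robustness \cite{Osw,XuZhu}, while uniform bounds are available for hierarchical splittings with tuned polynomials \cite{AxeVas,Vas}.

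\begin{theorem}\label{thm:jumps}
Independently of $\nu$ and $K$, we have $\kappa\lesssim1$ for every admissible cycle if $d=2$, and for every admissible cycle with $\Gamma>2$ if $d=3$. For the W-cycle in three dimensions, $\kappa\lesssim K$.
\end{theorem}
\begin{proof}
Let $\chi(t)=1+\log t$ if $d=2$, and $\chi(t)=t$ if $d=3$. The discrete Sobolev inequality \cite{BX} states that
\[
\Big(\max_Tv-\min_Tv\Big)^2\lesssim h_k^{2-d}\chi(h_k/h)\|\nabla v\|_T^2\qquad\forall v\in V_K,\ T\in\T_k .
\]
Let $z_k$ be the difference of the nodal interpolants of $v$ on levels $k$ and $k-1$. On each element of $\T_{k-1}$, $|z_k|$ is bounded by the oscillation of $v$. Lemma~\ref{lem:smooth} gives
\[
\tn{z_k}_k^2\lesssim\sum_{T\in\T_{k-1}}\nu_Th_k^{d-2}\|z_k\|_{L^\infty(T)}^2\lesssim\chi(2^{K-k+1})\|v\|_\A^2 .
\]
Hence $\C_\Gamma\lesssim\sum_{j=1}^{K-1}\Gamma^{-j}\chi(2^j)$, and Theorem~\ref{thm:main} applies.
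\end{proof}

\section{Conclusions}\label{sec:concl}
For inherited coarse problems, a symmetric W-cycle converges uniformly if and only if the hierarchy has a stable decomposition with geometrically decreasing weights. This shows that inherited DG forms need no rescaling when they are used in a W-cycle. It also determines when unsmoothed aggregation converges uniformly on quasi-uniform meshes.

Several questions are not answered here. The DG bounds still depend on $p$, and for Richardson smoothing they must. All mesh-based applications assume quasi-uniformity, although Theorem~\ref{thm:main} does not. For the K-cycle we have only a sufficient condition, which leaves the borderline case $\gamma=s$ open. Linear cycles whose post-smoother is not the adjoint of the pre-smoother are not covered.

\appendix
\section{Proof of Lemma~\ref{lem:dec}}\label{app}
Every coarse element lies in one subdomain. We may therefore construct the $z_k$ on each $D=\Omega_j$ separately, multiply the estimates by $\nu_j$, and sum over $j$. Let $\nabla_h$ be the elementwise gradient, and put
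\[
|v|_D^2=\|\nabla_hv\|_D^2+\frac{p^2}h\sum_F\|\llbracket v\rrbrac\|_F^2 ,
\]
where $F$ runs over the fine faces interior to $D$. Then $\sum_j\nu_j|v|_{\Omega_j}^2\le\|v\|_\DG^2$.

\emph{Step 1: a conforming approximation.} Refine the fine mesh of $D$ uniformly $\lceil\log_2p\rceil$ times. This gives a matching shape-regular mesh of size comparable to $\delta_K=h/p$; for simplices see \cite{Bey}. Let $\tilde v$ be the continuous piecewise (multi)linear function on this mesh whose value at each vertex is the mean of $v$ over one adjacent small element, cf.\ \cite{Bren}.

Let two small elements $S$ and $S'$ share a face $F$. By the Poincar\'e and trace inequalities, the means of $v$ over them differ by at most a constant times
\[
\delta_K^{1-d/2}\|\nabla_hv\|_{S\cup S'}+\delta_K^{(1-d)/2}\|\llbracket v\rrbracket\|_F .
\]
Since $D$ is Lipschitz, the elements around a vertex are connected through faces. Using also $\delta_K^{-1}\le p^2/h$, we obtain
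\[
\|\nabla\tilde v\|_D+\delta_K^{-1}\|v-\tilde v\|_D\lesssim|v|_D .
\]
Constants on $D$ belong to $V_1$, so we may assume that $\tilde v$ has mean zero. It then has an extension $u\in H^1(\mathbb R^d)$ with
\begin{equation}\label{eq:A1}
\|\nabla u\|_{\mathbb R^d}+\delta_K^{-1}\|v-u\|_D\lesssim|v|_D .
\end{equation}

\emph{Step 2: polynomial approximation.} Let $\hat u$ be the Fourier transform of $u$, and define
\[
\Theta(\delta)^2=\int_{\mathbb R^d}\min\{\delta^{-2},\delta^2|\xi|^4\}\,|\hat u(\xi)|^2\,d\xi .
\]
We have $\Theta(\delta)\eqsim\Theta(\delta')$ whenever $\delta\eqsim\delta'$. Summing two geometric series for each $\xi$ gives
\begin{equation}\label{eq:A2}
\sum_{i\in\mathbb Z}\Theta(2^i)^2\lesssim\|\nabla u\|_{\mathbb R^d}^2 .
\end{equation}
Let $u_k$ be the part of $u$ with frequencies $|\xi|\le1/\delta_k$. By (M3), $\delta_k\le\delta_{k-1}\lesssim\delta_k$. Plancherel's theorem gives
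\begin{equation}\label{eq:A3}
\delta_k^{-1}\|u-u_k\|_{\mathbb R^d}+\delta_k|u_k|_{H^2(\mathbb R^d)}+\|\nabla(u_k-u_{k-1})\|_{\mathbb R^d}\lesssim\Theta(\delta_k),
\end{equation}
where the last term is omitted for $k=1$.

For $T\in\T_k$, let $B_T$ be an axis-parallel cube of side $C_0h_k$ that contains the $h_k$-neighborhood of $T$. Let $B_T^+$ be the concentric cube of three times that side. By (M1), the cubes of one level have bounded overlap. If $T'$ is the parent of $T$, then $B_T\subset B_{T'}^+$. By $hp$-approximation on a cube, \cite[Lemma 4.5]{BS} and \cite[Chapter 3]{CDGH}, there is a polynomial $q_T$ of total degree $p_k\ge1$ with
\[
\|u_k-q_T\|_{B_T^+}+\delta_k\|\nabla(u_k-q_T)\|_{B_T^+}\lesssim\delta_k^2|u_k|_{H^2(B_T^+)} .
\]
Summing over the elements in $D$ and using \eqref{eq:A3},
\begin{equation}\label{eq:A4}
\sum_T\Big(\delta_k^{-2}\|u-q_T\|_{B_T^+}^2+\|\nabla(u_k-q_T)\|_{B_T^+}^2\Big)\lesssim\Theta(\delta_k)^2 .
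\end{equation}

\emph{Step 3: the decomposition.} For $k<K$, let $v_k=q_T$ on each $T\in\T_k$. Put $v_K=v$ and $z_k=v_k-v_{k-1}$.

For $2\le k<K$, the function $z_k$ equals $w_T=q_T-q_{T'}$ on $T$. By \eqref{eq:A3} and \eqref{eq:A4},
\[
\sum_T\Big(\delta_k^{-2}\|w_T\|_{B_T}^2+\|\nabla w_T\|_{B_T}^2\Big)\lesssim\Theta(\delta_k)^2 .
\]
For the traces we use the following theorem of Meyers and Ziemer \cite{MZ}. If a positive measure $\mu$ satisfies $\mu(B)\le Mr^{d-1}$ for every ball $B$ of radius $r$, then $\int|\varphi|\,d\mu\le C_dM\|\nabla\varphi\|_{L^1}$ for all $\varphi\in C_0^\infty(\mathbb R^d)$. By (M2) it applies to surface measure on $\partial T$. We take for $\varphi$ the product of $w_T^2$ and a cutoff function that equals one on $T$ and is supported in $B_T$. This gives
\[
\|w_T\|_{\partial T}^2\lesssim\|w_T\|_{B_T}\|\nabla w_T\|_{B_T}+h_k^{-1}\|w_T\|_{B_T}^2\lesssim\delta_k^{-1}\|w_T\|_{B_T}^2+\delta_k\|\nabla w_T\|_{B_T}^2 .
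\]
Thus the contribution of $D$ to \eqref{eq:dec1} is $\lesssim\nu_j\Theta(\delta_k)^2$.

For $k=K$, estimates \eqref{eq:A1}, \eqref{eq:A2} and \eqref{eq:A4} give
\[
\delta_K^{-1}\|z_K\|_D+\|\nabla_hz_K\|_D\lesssim|v|_D .
\]
By the multiplicative trace inequality on the fine elements, the contribution of $D$ to \eqref{eq:dec1} is $\lesssim\nu_j|v|_D^2$.

\emph{Step 4: summation.} Put $t_k=2^{k-K}h_k/h$, so that $t_k\le1$ by (M3). Consider the indices $k$ with $2^i\le\delta_k<2^{i+1}$, and let $k^*$ be the largest one. Both $h_k$ and $1/p_k$ are nonincreasing in $k$, so $h_k\le2h_{k^*}$ for these indices. Hence $t_k\le2^{1+k-k^*}$, and the $t_k$ in this group sum to at most $4$. By \eqref{eq:A2} and \eqref{eq:A1},
\[
\sum_kt_k\Theta(\delta_k)^2\lesssim\sum_{i\in\mathbb Z}\Theta(2^i)^2\lesssim|v|_D^2 .
\]
This proves \eqref{eq:dec2} and completes the proof of Lemma~\ref{lem:dec}.

\begin{thebibliography}{99}

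\bibitem{AHHSV} {\sc P.~F. Antonietti, P.~Houston, X.~Hu, M.~Sarti, and M.~Verani}, {\em Multigrid algorithms for $hp$-version interior penalty discontinuous Galerkin methods on polygonal and polyhedral meshes}, Calcolo, 54 (2017), pp.~1169--1198.

\bibitem{AHPS} {\sc P.~F. Antonietti, P.~Houston, G.~Pennesi, and E.~S\"uli}, {\em An agglomeration-based massively parallel non-overlapping additive Schwarz preconditioner for high-order discontinuous Galerkin methods on polytopic grids}, Math. Comp., 89 (2020), pp.~2047--2083.

\bibitem{AntPen} {\sc P.~F. Antonietti and G.~Pennesi}, {\em V-cycle multigrid algorithms for discontinuous Galerkin methods on non-nested polytopic meshes}, J. Sci. Comput., 78 (2019), pp.~625--652.

\bibitem{ASV} {\sc P.~F. Antonietti, M.~Sarti, and M.~Verani}, {\em Multigrid algorithms for $hp$-discontinuous Galerkin discretizations of elliptic problems}, SIAM J. Numer. Anal., 53 (2015), pp.~598--618. Our references are to the preprint arXiv:1310.6573.

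\bibitem{ASVZ} {\sc P.~F. Antonietti, M.~Sarti, M.~Verani, and L.~T. Zikatanov}, {\em A uniform additive Schwarz preconditioner for high-order discontinuous Galerkin approximations of elliptic problems}, J. Sci. Comput., 70 (2017), pp.~608--630.

\bibitem{AxeVas} {\sc O.~Axelsson and P.~S. Vassilevski}, {\em Algebraic multilevel preconditioning methods. I}, Numer. Math., 56 (1989), pp.~157--177.

\bibitem{BS} {\sc I.~Babu\v{s}ka and M.~Suri}, {\em The $h$-$p$ version of the finite element method with quasiuniform meshes}, RAIRO Mod\'el. Math. Anal. Num\'er., 21 (1987), pp.~199--238.

\bibitem{Bey} {\sc J.~Bey}, {\em Simplicial grid refinement: on Freudenthal's algorithm and the optimal number of congruence classes}, Numer. Math., 85 (2000), pp.~1--29.

\bibitem{Bla} {\sc R.~Blaheta}, {\em A multilevel method with overcorrection by aggregation for solving discrete elliptic problems}, J. Comput. Appl. Math., 24 (1988), pp.~227--239.

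\bibitem{BCB} {\sc L.~Botti, A.~Colombo, and F.~Bassi}, {\em $h$-multigrid agglomeration based solution strategies for discontinuous Galerkin discretizations of incompressible flow problems}, J. Comput. Phys., 347 (2017), pp.~382--415.

\bibitem{Bra} {\sc D.~Braess}, {\em Towards algebraic multigrid for elliptic problems of second order}, Computing, 55 (1995), pp.~379--393.

\bibitem{BPWX} {\sc J.~H. Bramble, J.~E. Pasciak, J.~Wang, and J.~Xu}, {\em Convergence estimates for multigrid algorithms without regularity assumptions}, Math. Comp., 57 (1991), pp.~23--45.

\bibitem{BX} {\sc J.~H. Bramble and J.~Xu}, {\em Some estimates for a weighted $L^2$ projection}, Math. Comp., 56 (1991), pp.~463--476.

\bibitem{BCKZ} {\sc J.~Brannick, Y.~Chen, J.~Kraus, and L.~Zikatanov}, {\em Algebraic multilevel preconditioners for the graph Laplacian based on matching in graphs}, SIAM J. Numer. Anal., 51 (2013), pp.~1805--1827.

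\bibitem{Bren} {\sc S.~C. Brenner}, {\em Poincar\'e--Friedrichs inequalities for piecewise $H^1$ functions}, SIAM J. Numer. Anal., 41 (2003), pp.~306--324.

\bibitem{BrenZhao} {\sc S.~C. Brenner and J.~Zhao}, {\em Convergence of multigrid algorithms for interior penalty methods}, Appl. Numer. Anal. Comput. Math., 2 (2005), pp.~3--18.

\bibitem{CDGH} {\sc A.~Cangiani, Z.~Dong, E.~H. Georgoulis, and P.~Houston}, {\em $hp$-Version Discontinuous Galerkin Methods on Polygonal and Polyhedral Meshes}, Springer, Cham, 2017.

\bibitem{DLVZ} {\sc V.~A. Dobrev, R.~D. Lazarov, P.~S. Vassilevski, and L.~T. Zikatanov}, {\em Two-level preconditioning of discontinuous Galerkin approximations of second-order elliptic equations}, Numer. Linear Algebra Appl., 13 (2006), pp.~753--770.

\bibitem{ESZ} {\sc A.~Ern, A.~F. Stephansen, and P.~Zunino}, {\em A discontinuous Galerkin method with weighted averages for advection--diffusion equations with locally small and anisotropic diffusivity}, IMA J. Numer. Anal., 29 (2009), pp.~235--256.

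\bibitem{FRS} {\sc D.~Fortunato, C.~H. Rycroft, and R.~Saye}, {\em Efficient operator-coarsening multigrid schemes for local discontinuous Galerkin methods}, SIAM J. Sci. Comput., 41 (2019), pp.~A3913--A3937.

\bibitem{GopKan} {\sc J.~Gopalakrishnan and G.~Kanschat}, {\em A multilevel discontinuous Galerkin method}, Numer. Math., 95 (2003), pp.~527--550.

\bibitem{Hack} {\sc W.~Hackbusch}, {\em Multi-Grid Methods and Applications}, Springer, Berlin, 1985.

\bibitem{HVX} {\sc X.~Hu, P.~S. Vassilevski, and J.~Xu}, {\em Comparative convergence analysis of nonlinear AMLI-cycle multigrid}, SIAM J. Numer. Anal., 51 (2013), pp.~1349--1369.

\bibitem{LiZheng} {\sc S.~Li and W.~Zheng}, {\em Stable triangle projections for variable-degree tetrahedral spaces and uniform IPDG preconditioning}, arXiv:2606.08516, 2026.

\bibitem{MZ} {\sc N.~G. Meyers and W.~P. Ziemer}, {\em Integral inequalities of Poincar\'e and Wirtinger type for BV functions}, Amer. J. Math., 99 (1977), pp.~1345--1360.

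\bibitem{NapNot} {\sc A.~Napov and Y.~Notay}, {\em An algebraic multigrid method with guaranteed convergence rate}, SIAM J. Sci. Comput., 34 (2012), pp.~A1079--A1109.

\bibitem{Not07} {\sc Y.~Notay}, {\em Convergence analysis of perturbed two-grid and multigrid methods}, SIAM J. Numer. Anal., 45 (2007), pp.~1035--1044.

\bibitem{Not10} {\sc Y.~Notay}, {\em An aggregation-based algebraic multigrid method}, Electron. Trans. Numer. Anal., 37 (2010), pp.~123--146.

\bibitem{NotVas} {\sc Y.~Notay and P.~S. Vassilevski}, {\em Recursive Krylov-based multigrid cycles}, Numer. Linear Algebra Appl., 15 (2008), pp.~473--487.

\bibitem{Osw} {\sc P.~Oswald}, {\em On the robustness of the BPX-preconditioner with respect to jumps in the coefficients}, Math. Comp., 68 (1999), pp.~633--650.

\bibitem{PFH} {\sc D.~Polverino, M.~Feder, and L.~Heltai}, {\em R3MG-C: a high-order algebraic-geometric multilevel preconditioner for continuous finite element discretizations}, arXiv:2607.28235, 2026.

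\bibitem{Sze} {\sc G.~Szeg\H{o}}, {\em Orthogonal Polynomials}, 4th ed., American Mathematical Society, Providence, RI, 1975.

\bibitem{TaiXu} {\sc X.-C. Tai and J.~Xu}, {\em Global and uniform convergence of subspace correction methods for some convex optimization problems}, Math. Comp., 71 (2002), pp.~105--124.

\bibitem{VBM} {\sc P.~Van\v{e}k, M.~Brezina, and J.~Mandel}, {\em Convergence of algebraic multigrid based on smoothed aggregation}, Numer. Math., 88 (2001), pp.~559--579.

\bibitem{Vas} {\sc P.~S. Vassilevski}, {\em Multilevel Block Factorization Preconditioners}, Springer, New York, 2008.

\bibitem{XuZhu} {\sc J.~Xu and Y.~Zhu}, {\em Uniform convergent multigrid methods for elliptic problems with strongly discontinuous coefficients}, Math. Models Methods Appl. Sci., 18 (2008), pp.~77--105.

\bibitem{XZ} {\sc J.~Xu and L.~Zikatanov}, {\em The method of alternating projections and the method of subspace corrections in Hilbert space}, J. Amer. Math. Soc., 15 (2002), pp.~573--597.

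\end{thebibliography}

\end{document}
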